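\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Fm}{\mathcal{F}_\epsilon}
\newcommand{\wks}{\overset{*}{\rightharpoonup}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}

\title[Chirality and the effect of geometry]{Chirality and the Effect of Geometry on Scaling Laws for Martensitic Phase Transformations}
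\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the geometrically linear hexagonal-to-rhombic phase transformation with austenite boundary data, we characterize the Lipschitz domains whose minimal energy is of order $\eps|\log\eps|$ and those whose minimal energy is of order $\eps$. The Hadamard jump condition turns out not to be the only obstruction. The compatible normals form two families of opposite chirality, and the full logarithmic loss occurs unless almost all boundary normals belong to one family. In particular, it occurs in a square with four compatible sides. The scaling is linear exactly if the domain can be tiled by equilateral triangles of one chirality with finite total perimeter. Up to universal constants, the prefactor of $\eps|\log\eps|$ is given by an explicit minimal partition problem. We also extend the logarithmic lower bound of Ginster, R\"uland, Tribuzio and Zwicknagl for general wells to Lipschitz boundaries and to all dimensions, under the optimal smallness condition on the boundary data.
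\end{abstract}

\maketitle

\section{Introduction}

This article asks which shapes of a martensitic inclusion in austenite have the lowest energy scaling. Ginster, R\"uland, Tribuzio and Zwicknagl \cite{GRTZ} proved that a $C^3$ boundary arc which violates the Hadamard jump condition forces an energy of order at least $\eps|\log\eps|$, where $\eps$ is the surface energy parameter. For the hexagonal-to-rhombic transformation they showed that this bound is attained, while certain equilateral triangles have energy of order $\eps$. Their dichotomy does not cover general polygons with compatible sides, nor rough boundaries.

We complete this classification. The main new ingredient is a second, non-local source of logarithmic losses. In a stress-free microstructure with finite surface energy, the infinitesimal rotation is constant modulo $\sqrt3$, and each compatible side prescribes one of two values for this constant. If both values are prescribed, a grain boundary has to form somewhere in the domain. We prove that it costs an energy of order $\eps|\log\eps|$ per unit length.

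\subsection{The setting}

Throughout, $\Omega\subset\R^N$, $N\ge2$, is a bounded, connected, open set with Lipschitz boundary and outer normal $\nu$.

\subsubsection{The geometrically nonlinear model}
For a compact set $\K\subset\R^{N\times N}$ and a deformation $u\in W^{1,2}(\Omega;\R^N)$ we consider
\[
E_\eps(u,\Omega):=\int_\Omega\dist^2(\nabla u,\K)\,dx+\eps|D^2u|(\Omega).
\]
We speak of \emph{finitely many wells} if $\K=\bigcup_{j=1}^mSO(N)U_j$ with symmetric, positive definite $U_j$.

\subsubsection{The geometrically linearized model}
For a compact set $\tilde\K\subset\R^{N\times N}_{sym}$ and a displacement $v\in W^{1,2}(\Omega;\R^N)$ with strain $e(v):=\frac12(\nabla v+\nabla v^t)$ we consider
\[
F_\eps(v,\Omega):=\int_\Omega\dist^2(e(v),\tilde\K)\,dx+\eps|D^2v|(\Omega).
\]
Here \emph{finitely many wells} means that $\tilde\K$ is finite.

\medskip
To treat both models at once, we set $w:=u-id$ and $\W:=\K-Id$ in the first, and $w:=v$ and $\W:=\tilde\K+\mathrm{Skew}(N)$ in the second. Both energies then read
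\[
\mathcal E_\eps(w):=\int_\Omega\dist^2(\nabla w,\W)\,dx+\eps|D^2w|(\Omega).
\]

\subsection{The lower bound estimates}

The failure of the Hadamard jump condition at an interface with unit normal $\nu$ is measured by the continuous function
\[
d(\nu):=\min_{A\in\W}\ \max\{|A\tau|:\ \tau\perp\nu,\ |\tau|=1\}.
\]
In the linearized model, minimizing over the skew part gives $d(\nu)=\min_{K\in\tilde\K}\max_\tau|\tau\cdot K\tau|$. For a Borel set $\Gamma\subset\p\Omega$ and $L\geq0$, let $\mathcal A_L(\Gamma)$ be the set of all $w\in W^{1,2}(\Omega;\R^N)$ whose trace agrees a.e.\ on $\Gamma$ with some $L$-Lipschitz map. We use the weight
\[
\ell(t):=\frac1{\log(e+1/t)}\quad\text{for }t>0,\qquad\ell(0):=0,
\]
which is increasing and satisfies $\ell\le1$ and $\ell(2t)\le2\ell(t)$.

\begin{thm}\label{thm:lower}
Let $\Gamma\subset\p\Omega$ be a Borel set, let $L\ge0$ and set $\delta(x):=\max\{d(\nu(x))-L,0\}$. In both models
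\[
\liminf_{\eps\to0}\frac{\inf_{\mathcal A_L(\Gamma)}\mathcal E_\eps}{\eps|\log\eps|}\ \ge\ c\int_\Gamma a(\delta)\,\ell(\delta)\,d\Hh^{N-1}.
\]
Here $a(\delta):=\delta$ in general, $a(\delta):=1$ for finitely many wells, and $c>0$ depends only on $N$ and the wells. In particular, if $d(\nu)>L$ on a subset of $\Gamma$ of positive measure, then $\inf_{\mathcal A_L(\Gamma)}\mathcal E_\eps\gtrsim\min\{1,\eps(|\log\eps|+1)\}$ for all $\eps>0$.
\end{thm}

Theorems 1 and 2 of \cite{GRTZ} concern $N=2$, a $C^3$ arc $\Gamma$, and data whose oscillation on subarcs is at most $\frac1{208}\min_\Gamma d(\nu)$ times their length (with a smaller factor in the linearized model). They follow from Theorem~\ref{thm:lower} applied to a short subarc. The condition $L<d(\nu)$ is optimal: if $\Gamma$ is flat and $L=d(\nu)$, then $\mathcal A_L(\Gamma)$ contains an affine map of zero energy. The weight $\ell(\delta)$ is optimal as well, by Theorem~\ref{thm:prefactor} below.

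\subsection{Selection of geometry by chirality: The hexagonal-to-rhombic phase transformation}

Now let $N=2$ and $\tilde\K=\tilde\K_3:=\{e^{(1)},e^{(2)},e^{(3)}\}$, where
\[
e^{(1)}=\frac12\begin{pmatrix}1&-\sqrt3\\-\sqrt3&-1\end{pmatrix},\quad
e^{(2)}=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\quad
e^{(3)}=\frac12\begin{pmatrix}1&\sqrt3\\\sqrt3&-1\end{pmatrix}.
\]
We study
\[
\Fm(\Omega,\Gamma):=\inf\{F_\eps(v,\Omega):\ v|_\Gamma=0\},\qquad\Fm(\Omega):=\Fm(\Omega,\p\Omega).
\]
The function $d$ has twelve simple zeros on $S^1$. We split them into the two families
\[
\Nn_\pm:=\Big\{(\cos\theta,\sin\theta):\ \theta\in\pm\frac\pi4+\frac\pi3\Z\Big\}.
\]
A \emph{$\pm$-polygon} or \emph{$\pm$-half-plane} is one whose normals all lie in $\Nn_\pm$. Thus $\pm$-triangles are equilateral. A \emph{tiling} of a set is a countable family of disjoint open subsets which covers it up to a null set. We call $\Omega$ \emph{homochiral} if either $\nu\in\Nn_+$ a.e.\ on $\p\Omega$, or $\nu\in\Nn_-$ a.e.\ on $\p\Omega$.

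\begin{thm}\label{thm:main}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain.
\begin{itemize}
\item[(a)] If $\Omega$ is not homochiral, then $\Fm(\Omega)\sim_\Omega\min\{1,\eps(|\log\eps|+1)\}$. If it is homochiral, then $\Fm(\Omega)=o(\eps|\log\eps|)$ as $\eps\to0$.
\item[(b)] If $\Omega$ has a tiling with finite total perimeter by $+$-triangles, or one by $-$-triangles, then $\Fm(\Omega)\sim_\Omega\min\{1,\eps\}$. Otherwise $\Fm(\Omega)/\eps\to\infty$ as $\eps\to0$.
\item[(c)] If $\p\Omega$ is piecewise $C^1$, then $\Fm(\Omega)\sim_\Omega\min\{1,\eps\}$ if $\Omega$ is a $+$-polygon or a $-$-polygon, and $\Fm(\Omega)\sim_\Omega\min\{1,\eps(|\log\eps|+1)\}$ in all other cases.
\item[(d)] For every function $\sigma(\eps)$ which tends to zero as $\eps\to0$, there is a homochiral Lipschitz domain with $\Fm(\Omega)\ge\sigma(\eps)\,\eps|\log\eps|$ for all small $\eps$.
\end{itemize}
\end{thm}

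Part (c) is a complete dichotomy in a class which contains the domains of \cite[Theorem 3]{GRTZ}. Part (d) shows that there is no such dichotomy for Lipschitz domains, and that the second statement in (a) cannot be improved. As an example, consider the square $\{|x_1|+|x_2|<1\}$. Each of its sides is compatible with the variant $e^{(2)}$. Adjacent sides, however, have opposite chirality, so the energy is of order $\eps|\log\eps|$.

Part (a) is a consequence of a quantitative result. Set $g_\pm:=\ell(\dist(\nu,\Nn_\pm))$ on $\p\Omega$ and
\begin{equation}\label{eq:I}
\I(\Omega,\Gamma):=\inf_{f\in BV(\Omega;[0,1])}\Big\{|Df|(\Omega)+\int_\Gamma\big(fg_++(1-f)g_-\big)\,d\Hh^1\Big\}.
\end{equation}

\begin{thm}\label{thm:prefactor}
There are universal constants $c,C>0$ such that for every bounded Lipschitz domain $\Omega\subset\R^2$ and every relatively open $\Gamma\subset\p\Omega$ with $\Hh^1(\overline\Gamma\setminus\Gamma)=0$,
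\[
c\,\I(\Omega,\Gamma)\le\liminf_{\eps\to0}\frac{\Fm(\Omega,\Gamma)}{\eps|\log\eps|}\le\limsup_{\eps\to0}\frac{\Fm(\Omega,\Gamma)}{\eps|\log\eps|}\le C\,\I(\Omega,\Gamma).
\]
\end{thm}

By the coarea formula one may restrict \eqref{eq:I} to indicator functions. The domain is then divided into two grains of opposite chirality. One pays for the length of the grain boundary and for the mismatch between each grain and its part of $\Gamma$. A misalignment by a small angle $\theta$ costs $1/|\log\theta|$ per unit length.

\subsection{Comparison with the literature and open questions}

\subsubsection{Earlier work}
The closest result is \cite{GRTZ}, whose lower bounds build on the scalar four-gradient problems of Ginster and Zwicknagl \cite{GZ1,GZ2}; see also \cite{G}. A quotient of logarithms for nearly compatible data on a square already appears in \cite{GZ1}. Conti and Misiats \cite{CM} treat Lipschitz domains in all dimensions for two compatible wells, where the scaling is a power law.

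The star microstructure of Lemma~\ref{lem:star} is known. It was observed in \cite{KK} and analysed in \cite{CPL,RZZ,CDPRZZ}; see \cite{CKZ} for nonlinear versions. Dyadic coverings by stars are used in \cite{RZZ,GRTZ}, and we modify them so that they skip scales. Lemma~\ref{lem:jump} is a standard observation in the spirit of \cite{DM}. The idea of distributing a perimeter over scales by counting non-monotone behaviour along lines comes from quantitative differentiation, in particular from Cheeger, Kleiner and Naor \cite{CKN}. To our knowledge, the chirality obstruction and the grain boundary estimate of Proposition~\ref{prop:grain} are new.

\subsubsection{What is not proved}
We do not show that the limit in Theorem~\ref{thm:prefactor} exists. For homochiral domains which cannot be tiled as in Theorem~\ref{thm:main}(b), we only show that the energy lies strictly between the two scalings. In the nonlinear model we prove only the lower bound of Theorem~\ref{thm:lower}.

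\subsection{Outline of the article}
Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}. Section~\ref{sec:grain} contains the grain boundary estimate, and Section~\ref{sec:upper} the constructions. Theorems~\ref{thm:main} and~\ref{thm:prefactor} are deduced in Section~\ref{sec:proofs}. We use the standard calculus of $BV$ functions (chain rule, slicing, traces, coarea) as presented in \cite{AFP}.

\section{Proof of the lower scaling bound at incompatible boundaries}\label{sec:lower}

In this section constants depend only on $N$ and the wells, unless stated otherwise. We may assume that $L\le\max d$.

\subsection{Stress-free states in a half-space}

\begin{lem}\label{lem:jump}
Assume that there are finitely many wells. Let $Z$ be open, $\nabla w\in BV(Z)$ and $\nabla w\in\W$ a.e. Then $D^2w$ is concentrated on the jump set $S_{\nabla w}$. At $\Hh^{N-1}$-a.e.\ point of this set, the two traces lie in different wells and differ by a rank-one matrix of norm at least $c$.
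\end{lem}

\begin{proof}
In the linearized model $e=e(w)$ takes finitely many values, so $De$ has no diffuse part. The same holds for $D^2w$, since $\p_{jk}w_i=\p_je_{ik}+\p_ke_{ij}-\p_ie_{jk}$. In the nonlinear model $\frac12\nabla u^t\nabla u$ takes finitely many values. By the chain rule, the same linear combination of its diffuse derivatives equals $\p_iu\cdot\tilde D_{jk}u$, where $\tilde D$ denotes the diffuse part. As $\nabla u$ is invertible, $\tilde D_{jk}u=0$. Finally, jumps of a gradient have rank one, no single well contains a rank-one connection, and different wells have positive distance.
\end{proof}

We write $y=(y',y_N)$, denote balls in $\R^{N-1}$ by $B'$, and set $Z_\eta:=B_1'\times(\eta,1)$.

\begin{lem}\label{lem:half}
There are $c_0,c_1>0$ with the following property. Let $0<\delta_0\le d(e_N)-L$ and $\eta:=c_0\delta_0$. Let $w\in W^{1,2}(B_4\cap\{y_N>0\};\R^N)$ have an $L$-Lipschitz trace $g$ on $\{y_N=0\}$. Assume that $\nabla w\in\overline{\mathrm{conv}}\,\W$ a.e., and that $\nabla w\in\W$ a.e.\ in $Z_\eta$. Then $\eta\le\frac14$ and $|D^2w|(Z_\eta)\ge c_1a(\delta_0)$.
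\end{lem}

\begin{proof}
In both models $|e(w)|\le C$. Integrating $\p_\xi(w\cdot\xi)=\xi\cdot e(w)\xi$ in the directions $\xi=e_N$ and $\xi=e_N+e_i$ gives
\begin{equation}\label{eq:layer}
|w(y)-g(y')|\le C_1y_N\quad\text{for a.e. }y\in B_1'\times(0,1).
\end{equation}
We enlarge $C_1$ so that $C_1\ge\max d$ and set $c_0:=1/(16C_1)$. Then $\eta\le\frac14$.

Let $Z:=Z_\eta$, $Z':=B_1'\times(\eta,2\eta)$ and $m:=|D^2w|(Z)$, which we may assume finite. Poincar\'e's inequality and integration along vertical lines show that
\begin{equation}\label{eq:poinc}
\fint_{Z'}\fint_Z|f(y)-f(z)|\,dz\,dy\le C|Df|(Z)\quad\text{for all }f\in BV(Z).
\end{equation}
The map $\Xi(y):=(\nabla w(y),\,w(y)-\nabla w(y)y)$ satisfies $|D\Xi|\le C|D^2w|$. Applying \eqref{eq:poinc} to $\Xi$, we find a value $\Xi(z)=(A,b)$ with $A\in\W$ such that $R(y):=w(y)-Ay-b$ satisfies
\begin{equation}\label{eq:R1}
\fint_{Z'}|R|\,dy\le Cm.
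\end{equation}
For finitely many wells we apply \eqref{eq:poinc} instead to $e^{i\lambda f}$, where $f$ is a component of $\Xi$. By Lemma~\ref{lem:jump}, $|De^{i\lambda f}|(Z)\le2\Hh^{N-1}(S_{\nabla w})\le Cm$ for every $\lambda$. For $s\neq0$, the mean of $|e^{i\lambda s}-1|$ over $\lambda\in(0,\lambda_0)$ tends to $4/\pi$ as $\lambda_0\to\infty$. Averaging in $\lambda$, we can therefore choose $(A,b)$ such that
\begin{equation}\label{eq:R2}
|Z'\cap\{R\ne0\}|\le Cm|Z'|.
\end{equation}

Now take a unit vector $\tau\perp e_N$ with $|A\tau|\ge d(e_N)$. By \eqref{eq:layer}, for a.e.\ $y\in B_{1/2}'\times(\eta,2\eta)$,
\[
|R(y+\tau/2)-R(y)|\ge\tfrac12d(e_N)-\tfrac12L-4C_1\eta\ge\tfrac14\delta_0 .
\]
Hence \eqref{eq:R1} gives $m\ge c\delta_0$, and \eqref{eq:R2} gives $m\ge c$.
\end{proof}

\subsection{Extension to Lipschitz domains}

We prove a localized form of Theorem~\ref{thm:lower}.

\begin{prop}\label{prop:bdry}
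Let $\eps_k\to0$ and $w_k\in\mathcal A_L(\Gamma)$ with $\mathcal E_{\eps_k}(w_k)=O(\eps_k|\log\eps_k|)$. If $|D^2w_k|/|\log\eps_k|\wks\mu$ as measures on $\overline\Omega$, then $\mu\ge c\,a(\delta)\ell(\delta)\,\Hh^{N-1}\llcorner\Gamma$.
\end{prop}

\begin{proof}
\emph{Step 1: reduction.} By the theorems of Rademacher, Lebesgue, Egorov and Lusin, every Borel subset of $\Gamma\cap\{\delta>0\}$ is, up to a null set, a countable disjoint union of compact sets $\Gamma'$ of the following kind. The set $\Gamma'$ lies in a chart in which $\Omega=\{x_N>h(x')\}$. On $\Gamma'$ the gradient $\nabla h$ is continuous and $\delta_0\le\delta\le2\delta_0$ for some $\delta_0>0$. Moreover, as $r\to0$, uniformly in $x\in\Gamma'$:
\begin{itemize}
\item $r^{-1}(h(x'+ry')-h(x'))\to\nabla h(x')\cdot y'$, uniformly for $y'\in B_4'$;
\item $r^{1-N}\Hh^{N-1}(\p\Omega\cap B_r(x))\to|B_1'|$ and $r^{1-N}\Hh^{N-1}((\p\Omega\setminus\Gamma)\cap B_r(x))\to0$.
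\end{itemize}
It suffices to show that $\mu(\Gamma')\ge c\,a(\delta_0)\ell(\delta_0)\Hh^{N-1}(\Gamma')$ for such sets.

\emph{Step 2: an estimate on one scale.} Let $\eta:=c_0\delta_0$ and
\[
Z_r(x):=\{x+r(y-t\nu(x)):\ y\perp\nu(x),\ |y|<1,\ \eta<t<1\}.
\]
For $x\in\Gamma'$ and small $r$, this set lies in $\Omega$, and its points have distance between $\eta r/2$ and $2r$ from $\p\Omega$. We claim that there are $\Lambda,\kappa,r_0>0$, depending on $\Gamma'$, such that for all $x\in\Gamma'$, $r<r_0$ and $w\in\mathcal A_L(\Gamma)$,
\begin{equation}\label{eq:onescale}
|D^2w|(Z_r(x))+\frac1{\kappa r}\int_{\Omega\cap B_{\Lambda r}(x)}\dist^2(\nabla w,\W)\,dy\ \ge\ \frac{c_1}2a(\delta_0)\,r^{N-1}.
\end{equation}

Let $H:=12\,\mathrm{Lip}(h)+4$ and $\Lambda:=H+4$. If the claim fails, it fails along sequences $x_j\to x\in\Gamma'$, $r_j\to0$, $\kappa_j\to0$ and $w_j$. We center at $x_j$, rescale by $r_j$ and subtract constants. This gives maps $\tilde w_j$ on
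\[
D_j:=\{|y'|<4,\ h_j(y')<y_N<H\},
\]
where $h_j\to\nabla h(x')\cdot y'$ uniformly and $\dist(\nabla\tilde w_j,\W)\to0$ in $L^2(D_j)$. On the graph of $h_j$, outside a set whose measure tends to zero, $\tilde w_j$ agrees with an $L$-Lipschitz map $g_j$ with $g_j(0)=0$.

The sets $D_j$ are star-shaped with respect to a fixed ball. For such sets the constant in Korn's inequality $\min_{S\in\mathrm{Skew}}\|\nabla w-S\|_{L^2}\le C\|e(w)\|_{L^2}$ depends only on the ratio of the diameter to the radius of the ball \cite[Chapter I, \S2]{OSY}. The $D_j$ are also images of a fixed cylinder under uniformly bi-Lipschitz, uniformly convergent maps. Hence there are skew matrices $S_j$ and vectors $b_j$ such that $\tilde w_j-S_jy-b_j$ is bounded in $W^{1,2}(D_j)$. Along a subsequence, its traces on the graphs converge in $L^2(B_4')$, and $g_j$ converges locally uniformly. So $S_jy+b_j$ converges in measure on the graphs. A nonzero map $Sy+b$ with $S$ skew cannot vanish on a hyperplane, and therefore $(S_j,b_j)$ is bounded.

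Thus a subsequence of $\tilde w_j$ converges weakly to a map $w$ with $L$-Lipschitz trace on the limiting hyperplane and with $\nabla w\in\overline{\mathrm{conv}}\,\W$. In the limit $Z$ of the rescaled cylinders, compactness in $BV$ gives $\nabla w\in\W$ a.e.\ and $|D^2w|(Z)\le\frac{c_1}2a(\delta_0)$. After a rotation, this contradicts Lemma~\ref{lem:half}.

\emph{Step 3: summation over scales.} We integrate \eqref{eq:onescale} for $w=w_k$ against $r^{-N}dr\,d\Hh^{N-1}(x)$ over $\eps_k^{1/2}<r<\eps_k^{1/4}$ and $x\in\Gamma'$. The right-hand side becomes $\frac{c_1}8a(\delta_0)\Hh^{N-1}(\Gamma')|\log\eps_k|$. The elastic term contributes $O(\eps_k^{-1/2}\,\eps_k|\log\eps_k|)=o(1)$.

Let $y\in Z_r(x)$ and $t:=\dist(y,\p\Omega)$. Then $|x-y|\le2r$ and $t/2\le r\le2t/\eta$. Moreover $\Hh^{N-1}(\Gamma'\cap B_{2r}(y))\le Cr^{N-1}$ for small $r$, by Step 1. By Fubini's theorem, the first term thus contributes at most
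\[
C\log(4/\eta)\ |D^2w_k|\big(\Omega\cap\{\dist(\cdot,\Gamma')\le2\eps_k^{1/4}\}\big).
\]
Since $\log(4/\eta)\le C/\ell(\delta_0)$, we conclude by dividing by $|\log\eps_k|$ and letting $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If the lower limit is finite, apply Proposition~\ref{prop:bdry} to a subsequence of almost minimizers which realizes it. The last assertion follows since $\mathcal E_\eps$ is nondecreasing in $\eps$.
\end{proof}

\section{Proof of the lower scaling bound for grain boundaries}\label{sec:grain}

From now on $N=2$ and $\tilde\K=\tilde\K_3$. Let $J$ be the counterclockwise rotation by $\pi/2$. We write
\[
\nabla v=e(v)+\omega J,\qquad\omega=\tfrac12(\p_1v_2-\p_2v_1),\qquad\phi[v]:=\exp\big(2\pi i\,\omega/\sqrt3\big).
\]
A rotation of the coordinates by $\pi/3$ permutes the wells cyclically and preserves $\omega$. A reflection in the $x_1$-axis preserves $\tilde\K_3$, exchanges $\Nn_+$ and $\Nn_-$, and changes the sign of $\omega$.

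\subsection{Stress-free states}

Since $\det e^{(j)}=-1$, the matrix $e^{(j)}+\omega J$ has rank one exactly if $\omega=\pm1$. A direct computation identifies these matrices:
\begin{equation}\label{eq:shear}
\{e^{(j)}\pm J:\ j=1,2,3\}=\{\pm2\,Jn\otimes n:\ n\in\Nn_\pm\}.
\end{equation}
So a compatible side with normal in $\Nn_\pm$ prescribes the value $\phi_\pm:=\exp(\pm2\pi i/\sqrt3)$ for $\phi[v]$. Note that $\phi_+\ne\phi_-$, because $2\notin\sqrt3\,\Z$.

\begin{lem}\label{lem:exact}
Let $Z\subset\R^2$ be a domain, $\nabla v\in BV(Z)$ and $e(v)\in\tilde\K_3$ a.e. Then $\phi[v]$ is constant. Moreover, there is a universal $c>0$ such that $v$ is affine in $B_{r/2}(x)$ whenever $B_r(x)\subset Z$ and $|D^2v|(B_r(x))\le cr$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:jump}, $D\omega$ is a pure jump measure. At a jump we have $0=\det[\nabla v]=[\omega]^2+\det(e^{(i)}-e^{(j)})=[\omega]^2-3$. Hence $D\phi[v]=0$.

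If $c$ is small, then by Lemma~\ref{lem:jump} and slicing there is $s\in(r/2,r)$ such that $\nabla v$ equals a constant $A$ on $\p B_s(x)$, and $v-Ay$ is constant on this circle. The mean of $e(v)$ over $B_s(x)$ is then one of the wells. These are extreme points of $\mathrm{conv}\,\tilde\K_3$, so $e(v)$ is constant in $B_s(x)$.
\end{proof}

The aim of this section is the following quantitative version of the first statement.

\begin{prop}\label{prop:grain}
Let $V\subset\R^2$ be bounded and open, and let $\eps_k\to0$. Let $v_k\in W^{1,2}(V;\R^2)$ and $\chi_k\in BV(V;\tilde\K_3)$ satisfy
\[
\int_V|e(v_k)-\chi_k|^2\,dx+\eps_k|D\chi_k|(V)=O(\eps_k|\log\eps_k|),\qquad\frac{|D\chi_k|}{|\log\eps_k|}\wks\mu .
\]
Then a subsequence of $\phi[v_k]$ converges in $L^1(V)$ to some $\phi\in BV(V;S^1)$, and $|D\phi|\le C\mu$ with a universal constant $C$.
\end{prop}

\subsection{A rigidity estimate on one scale}

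For a map $\chi$ with values in $\tilde\K_3$, let $\Delta(x,x'):=1$ if $\chi(x)\ne\chi(x')$, and $\Delta(x,x'):=0$ otherwise. Set
\[
\M(x,h):=\Delta(x-h,x)+\Delta(x,x+h)-\Delta(x-h,x+h).
\]
Then $\M\ge0$, and $\M(x,h)\ge1$ whenever $\chi(x)$ differs from both $\chi(x-h)$ and $\chi(x+h)$. For a pair $(v,\chi)$ on $B_7$ we define the defect
\[
\D:=\int_{B_7}|e(v)-\chi|\,dx+\iint_{\{x\pm h\in B_7\}}\M(x,h)\,dx\,dh .
\]

\begin{lem}\label{lem:twin}
There is $\D_0>0$ such that, if $\D\le\D_0$, then $|B_7\cap\{\chi\ne\chi_0\}|\le\frac14$ for a map $\chi_0$ of the following form. After a rotation by a multiple of $\pi/3$, it takes values in $\{e^{(1)},e^{(3)}\}$ and is constant on either side of a line parallel to a coordinate axis.
\end{lem}

\begin{proof}
It suffices to show that, if $\D_k\to0$ along a sequence $(v_k,\chi_k)$, then a subsequence of $\chi_k$ converges in $L^1$ to such a map.

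Let $\theta=(\theta_1,\theta_2,\theta_3)$ be a weak-$*$ limit of the indicator functions of the sets $\{\chi_k=e^{(j)}\}$. Each term in $\M_k$ depends on only two points, and $\Delta_k(x,x')\wks1-\theta(x)\cdot\theta(x')$ on $B_7\times B_7$. Since $\M_k\to0$ in $L^1$,
\[
1-\theta(x-h)\cdot\theta(x)-\theta(x)\cdot\theta(x+h)+\theta(x-h)\cdot\theta(x+h)=0\quad\text{for a.e. }(x,h).
\]
Averaging over small $h$ at Lebesgue points gives $|\theta|=1$ a.e. As $\theta_j\ge0$ and $\sum_j\theta_j=1$, each $\theta_j$ is an indicator function. Hence $\chi_k\to\chi_0$ in $L^1$, and $\M=0$ a.e.\ for $\chi_0$.

Let $E$ be one of the sets $\{\chi_0=e^{(j)}\}$, or its complement in $B_7$. For a.e.\ $(x,h)$, the inclusions $x\pm h\in E$ imply $x\in E$. The function $x\mapsto(1_E*1_E)(2x)$ is continuous, and it is positive at the midpoint of any two density points of $E$. So $E$ contains almost every point near such a midpoint. The density points of $E$ therefore form an open, midpoint convex set, which is convex.

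It follows that each phase is, up to a null set, the intersection of $B_7$ with a half-plane. Two phases which meet along a positive length share their chord and fill the disc. Hence at most two phases occur, and after a rotation they are among $e^{(1)}$ and $e^{(3)}$. Finally, $e(v_k)\to\chi_0$ in $L^1$, so $2\p_{12}(\chi_0)_{12}=\p_{22}(\chi_0)_{11}+\p_{11}(\chi_0)_{22}=0$. Thus the chord, if there is one, is parallel to an axis.
\end{proof}

Fix a radial function $\beta\in C_c^\infty(B_1)$ with $\beta\ge0$ and $\int\beta=1$. We write $\bar f:=f*\beta$ and $\bar\phi:=\exp(2\pi i\bar\omega/\sqrt3)$. A point $y$ is called \emph{pure} if $|B_2(y)\cap\{\chi\ne e^{(j)}\}|\le\frac12$ for some $j$. It is essential that the next estimate is linear in $\D$.

\begin{lem}\label{lem:linear}
Let $\D\le\D_0$. Then $\overline{B_2}(z)$ contains a pure point whenever $|z|\le1$. Any two pure points $y,y'\in\overline{B_3}$ satisfy $|\bar\phi(y)-\bar\phi(y')|\le C\D$.
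\end{lem}

\begin{proof}
We use the coordinates of Lemma~\ref{lem:twin}. Assume that $\chi_0$ depends only on $x_2$; the other case is symmetric. One of the discs $B_2(z\pm2e_2)$ lies in a single phase of $\chi_0$, so its center is pure.

\emph{Step 1: minority phases.} Let $x\in B_6$ with $\chi(x)=e^{(2)}$. Since $|B_7\cap\{\chi=e^{(2)}\}|\le\frac14$, the set of $h\in B_1$ with $\M(x,h)\ge1$ has measure at least $\pi-\frac12>1$. Hence $|B_6\cap\{\chi=e^{(2)}\}|\le\D$. The wells $e^{(1)}$ and $e^{(3)}$ have the same diagonal, so $e=e(v)$ satisfies
\begin{equation}\label{eq:diag}
\|e_{11}-\tfrac12\|_{L^1(B_6)}+\|e_{22}+\tfrac12\|_{L^1(B_6)}\le C\D .
\end{equation}

Next, suppose that $p\in B_5$ and $|B_2(p)\cap\{\chi\ne e^{(j)}\}|\le1$. Then $j\ne2$. For $x\in B_1(p)$ with $\chi(x)\neq e^{(j)}$, the set of $h\in B_1$ with $\M(x,h)\ge1$ has measure at least $\pi-2>1$. Hence $|B_1(p)\cap\{\chi\ne e^{(j)}\}|\le\D$, and therefore
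\begin{equation}\label{eq:pure}
\dist\big(\bar e_{12}(p),\{\pm\sqrt3/2\}\big)\le C\D .
\end{equation}
This applies to $y$ and $y'$. It also applies to $y'':=(y_1',y_2)\in B_5$, since $\chi_0$ is invariant under the translation from $y$ to $y''$ and $\frac12+2\cdot\frac14=1$.

\emph{Step 2: transport of the rotation.} We have the identities
\[
\p_1(\omega-e_{12})=-\p_2e_{11},\qquad\p_2(\omega+e_{12})=\p_1e_{22}.
\]
Convolving with $\beta$ and using \eqref{eq:diag}, we obtain $|\p_1(\bar\omega-\bar e_{12})|+|\p_2(\bar\omega+\bar e_{12})|\le C\D$ in $B_5$. We integrate horizontally from $y$ to $y''$ and vertically from $y''$ to $y'$. By \eqref{eq:pure}, this gives $\dist(\bar\omega(y)-\bar\omega(y'),\sqrt3\,\Z)\le C\D$.
\end{proof}

\subsection{Selection of a good scale}

\begin{proof}[Proof of Proposition~\ref{prop:grain}]
Fix an open set $V'\Subset V$ and a function $\zeta\in C_c^1(V;[0,1])$ which equals $1$ near $\overline{V'}$. We drop the index $k$. The constants in $O(\cdot)$ may depend on $\zeta$.

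\emph{Step 1: a telescoping sum.} For small $h$ and $s$ let
\[
\gamma(h):=\int\zeta(x)\Delta(x,x+h)\,dx,\qquad G(s):=s^{-3}\int_{|h|<s}\gamma(h)\,dh .
\]
Since $\Delta(x,x+h)\le|\chi(x+h)-\chi(x)|$, the translation estimate in $BV$ yields
\begin{gather*}
0\le G(s)\le C\int\zeta\,d|D\chi|+O\big(s|D\chi|(V)\big),\\
\int\zeta(x)\M(x,h)\,dx=\gamma(-h)+\gamma(h)-\gamma(2h)+O\big(|h|^2|D\chi|(V)\big).
\end{gather*}
Integrating the second identity in $h$, we find
\[
s^{-3}\int_{|h|<s}\int\zeta\M\,dx\,dh=2\big(G(s)-G(2s)\big)+O\big(s|D\chi|(V)\big).
\]
We sum this over the radii $7\cdot2^{-j}$ with $\eps^{1/4}\le2^{-j}\le\eps^{1/8}$. There are at least $c|\log\eps|$ of them, and $|D\chi|(V)=O(|\log\eps|)$. Hence there is $s\in[\eps^{1/4},\eps^{1/8}]$ with
\begin{equation}\label{eq:scale}
s^{-3}\int_{|h|<7s}\int\zeta\M\,dx\,dh\le\frac C{|\log\eps|}\int\zeta\,d|D\chi|+o(1).
\end{equation}

\emph{Step 2: a discrete approximation.} We now understand pure points, $\bar\omega$ and $\bar\phi$ at scale $s$. For $z\in s\Z^2$ near $V'$, let $\D(z)$ be the defect of the pair $(s^{-1}v(z+s\,\cdot),\chi(z+s\,\cdot))$. Choose a pure point $y_z\in\overline{B_{2s}}(z)$ and set $\Phi:=\bar\phi(y_z)$ on the square $z+(-\frac s2,\frac s2)^2$. If there is no such point, set $\Phi:=0$ on this square.

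Neighbouring grid points satisfy $|\Phi(z)-\Phi(z')|\le C\D(z)$. This follows from Lemma~\ref{lem:linear} if $\D(z)\le\D_0$, and from $|\Phi|\le1$ otherwise. Hence
\[
|D\Phi|(V')\le C\sum_zs\,\D(z)\le\frac Cs\|e(v)-\chi\|_{L^1(V)}+\frac C{s^3}\int_{|h|<7s}\int\zeta\M\,dx\,dh .
\]
The first term on the right is $O(\eps^{1/4}|\log\eps|^{1/2})$. By \eqref{eq:scale},
\begin{equation}\label{eq:DPhi}
\limsup_{k\to\infty}|D\Phi|(V')\le C\int\zeta\,d\mu .
\end{equation}

\emph{Step 3: conclusion.} Let $B:=B_{3s}(z)$. If $y_z$ exists, then Korn's inequality and Poincar\'e's inequality for the bounded function $\chi$ give
\[
\int_B|\omega-\bar\omega(y_z)|^2\,dx\le C\int_B\Big|e(v)-\fint_B\chi\Big|^2dx\le C\int_B|e(v)-\chi|^2\,dx+Cs|D\chi|(B).
\]
If $y_z$ does not exist, then $z$ is not pure, and $s^2\le Cs|D\chi|(B)$ by the relative isoperimetric inequality. Summing over $z$, we obtain
\[
\|\phi[v]-\Phi\|_{L^2(V')}^2\le C\|e(v)-\chi\|_{L^2(V)}^2+Cs|D\chi|(V)\to0 .
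\]
Together with \eqref{eq:DPhi}, this shows that the bounded sequence $\phi[v_k]$ is precompact in $L^1(V)$, and that every limit satisfies $|D\phi|(V')\le C\int\zeta\,d\mu$. As $V'$ and $\zeta$ are arbitrary, $|D\phi|\le C\mu$.
\end{proof}

\section{The upper bound constructions}\label{sec:upper}

We state the constructions for the sign $+$. Those for the sign $-$ follow by reflection.

\subsection{Stars and convex polygons}

The star in Step 1 below is taken from \cite{CPL,RZZ,CDPRZZ}. We recall it because we need the value of its rotation.

\begin{lem}\label{lem:star}
Every convex $+$-polygon $P$ has a tiling by $+$-triangles of total perimeter at most $C\Per(P)$. Moreover, there is $v_P\in W^{1,2}(\R^2;\R^2)$ which vanishes outside $P$ and satisfies
\[
e(v_P)\in\tilde\K_3\ \text{ and }\ \phi[v_P]=\phi_+\ \text{ a.e.\ in }P,\qquad|D^2v_P|(\R^2)\le C\Per(P).
\]
\end{lem}

\begin{proof}
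\emph{Step 1: triangles.} By scaling and translation, let $T=\{x:x\cdot n_j<1,\ j=1,2,3\}$ with $n_j\in\Nn_+$ and $n_1+n_2+n_3=0$. Its vertices are $-2n_j$. Let $\varrho:=2-\sqrt3$. The triangle $-\varrho T$ has vertices $2\varrho n_j$, and the ring between it and $\p T$ consists of six triangles. For $\{i,j,k\}=\{1,2,3\}$ set
\begin{align*}
v(x)&:=2(x\cdot n_j-1)Jn_j&&\text{on }\mathrm{conv}\{-2n_i,-2n_k,2\varrho n_j\},\\
v(x)&:=-\sqrt3Jx+2(x\cdot n_j+\varrho)Jn_j&&\text{on }\mathrm{conv}\{2\varrho n_i,2\varrho n_k,-2n_j\}.
\end{align*}
Since $2-\varrho=\sqrt3$ and $2\varrho-1=-\sqrt3\varrho$, both formulas give $0$ at the outer vertices and $-\sqrt3Jx$ at the inner ones. So $v$ is continuous, vanishes on $\p T$, and equals $-\sqrt3Jx$ on $\p(-\varrho T)$. By \eqref{eq:shear}, $e(v)\in\tilde\K_3$ and $\omega\in\{1,1-\sqrt3\}$ in the ring.

We fill $-\varrho T$ recursively by $v(x):=-\sqrt3Jx-\varrho\,v(-x/\varrho)$. Then $\omega\in1+\sqrt3\,\Z$ a.e.\ in $T$, the jumps of $\nabla v$ are bounded, and the length of the jump set is a convergent geometric series. In the $m$-th ring $|\nabla v|\le Cm$, so $v\in W^{1,2}$.

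\emph{Step 2: polygons.} Cut $P$ along the lines through its vertices in one of the three admissible directions. This gives at most five pieces, each of which is a $+$-triangle, a $+$-parallelogram, or a union of one of each. A parallelogram with sides $a\ge b$ is tiled by the Euclidean algorithm: remove a rhombus of side $b$ and repeat. Each step decreases the sum of the two side lengths by the side of the rhombus, so the sides of all rhombi sum to at most $a+b$. Each rhombus consists of two $+$-triangles. We let $v_P$ be the sum of the stars in all triangles.
\end{proof}

\subsection{A covering which skips scales}

For an open set $U$ and $x\in\p U$ define the Borel function
\[
\delta_U(x):=\min_{n\in\Nn_+}\ \limsup_{\p U\ni y\to x}\frac{|(y-x)\cdot n|}{|y-x|}\in[0,1],
\]
with $\delta_U:=0$ at isolated points. If, near $x$, the set $\p U$ is contained in $\p\Omega$, and $\p\Omega$ is differentiable at $x$, then $\delta_U(x)\le\dist(\nu(x),\Nn_+)$.

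\begin{prop}\label{prop:cover}
Let $U$ be bounded and open, with $\p U$ contained in a finite union $\Sigma$ of nonconstant compact rectifiable curves. For every large $p\in\mathbb N$ there is a finite family $\mathcal P_p$ of closed convex $+$-polygons in $U$, with disjoint interiors, which covers $U$ up to a set of area $C_\Sigma2^{-p}$. For every compact set $A$,
\[
\limsup_{p\to\infty}\frac1p\sum_{P\in\mathcal P_p,\ P\cap A\ne\emptyset}\Per(P)\le C\int_{A\cap\p U}\ell(\delta_U)\,d\Hh^1,
\]
where $C$ is universal.
\end{prop}

\begin{proof}
\emph{Step 1: the construction.} Let $\mathcal T_j$, $j\in\Z$, be nested lattices of closed $+$-triangles of side $2^{-j}$. Fix $j_0\ge1$ such that all curves in $\Sigma$ have diameter larger than $2^{1-j_0}$. Triangles of $\mathcal T_{j_0}$ which lie in $U$ are called \emph{cells}, and those which meet $\p U$ are called \emph{active}.

Let $T\in\mathcal T_j$ be active. Let $k$ be the largest power of two which divides $j$ and for which $T\cap\p U$ lies in a strip of width $2^{-j-k}$ parallel to a side of $T$. If there is none, let $k:=1$. In either case, the triangles of $\mathcal T_{j+k}$ in $T$ which meet $\p U$ lie in at most four consecutive rows. We split $T$ into the at most $C2^k$ small triangles of these rows and at most two convex $+$-polygons which do not meet $\p U$. The pieces which lie in $U$ are the cells of $T$. The small triangles which meet $\p U$ become active. The cells of $T$ have total perimeter at most $C2^{-j}$.

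Let $\mathcal P_p$ consist of the initial cells and the cells of all active triangles of generation $j<p$. The uncovered part of $U$ lies within distance $2^{-p}$ of $\Sigma$, so it has area at most $C_\Sigma2^{-p}$.

\emph{Step 2: counting.} Let $n_p(x)$ be the number of active $T\in\mathcal T_j$, $j<p$, with $T\cap A\ne\emptyset$ and $\dist(x,T)\le2^{-j}$. For each active $T\in\mathcal T_j$, the part of $\Sigma$ within distance $2^{-j}$ of $T$ has length at least $2^{-j}$. So the sum to be estimated is at most $O(1)+C\int_\Sigma n_p\,d\Hh^1$.

We have $n_p\le Cp$, and $n_p(x)$ is bounded in $p$ if $x\notin A\cap\p U$. By Fatou's lemma, it remains to show that $\limsup_pn_p(x)/p\le C\ell(\delta_U(x))$ for $x\in\p U$. This is clear if $\delta_U(x)\ge\frac18$. Otherwise it follows from the next claim, applied with $k$ as large as possible (or with $k\to\infty$ if $\delta_U(x)=0$).

\emph{Claim.} Let $k$ be a power of two with $\delta_U(x)<2^{-k-2}$. If $T\in\mathcal T_j$ is active, $\dist(x,T)\le2^{-j}$ and $j$ is large, then $k$ divides $j$.

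Suppose not, and let $i:=k\lfloor j/k\rfloor<j$. In the chain of active triangles leading to $T$ there is a step from a generation $j'\le i$ to a generation $j''$ with $i<j''\le j<i+k$. The length $j''-j'$ is a power of two which divides $j'$. If $j'<i$, this length must exceed $k$. Then $k$ divides $j''$, which is impossible. If $j'=i$, then the ancestor $T'\in\mathcal T_i$ of $T$ lies in $\overline{B_{2^{1-i}}}(x)$. For large $i$, the part of $\p U$ in this disc lies in a strip of width $2^{-i-k}$ parallel to a side of $T'$. Hence $j''\ge i+k$, which is again impossible.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:prefactor}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:prefactor}}

Let $B$ be an open disc containing $\overline\Omega$. We always use Proposition~\ref{prop:cover} with $p:=\lceil\log_2(1/\eps)\rceil$.

\emph{Step 1: the upper bound.} By strict approximation, under which traces converge, it suffices to consider $f\in C_c^\infty(B;[0,1])$ in \eqref{eq:I}. Let $\I_f$ be the corresponding value. By the coarea formula and Sard's theorem, there is a regular value $t\in(0,1)$ with $\Hh^1(\p\Omega\cap\{f=t\})=0$ and
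\[
\Hh^1(\Omega\cap\{f=t\})+\int_{\Gamma\cap\{f>t\}}g_+\,d\Hh^1+\int_{\Gamma\cap\{f<t\}}g_-\,d\Hh^1\le\I_f .
\]
We apply Proposition~\ref{prop:cover} with the sign $\pm$ to
\[
U_\pm:=\{x\in B:\pm(f(x)-t)>0\}\setminus\overline\Gamma,\qquad\Sigma:=\p B\cup\p\Omega\cup\{f=t\},\qquad A:=\overline\Omega .
\]
Let $v$ be the sum of the maps $v_P$ from Lemma~\ref{lem:star} over all polygons in both families. Then $v=0$ near $\overline\Gamma$, and the elastic energy is $O(\eps)$. Since $\Hh^1(\overline\Gamma\setminus\Gamma)=0$, we obtain $\limsup_{\eps\to0}|D^2v|(\Omega)/|\log\eps|\le C\I_f$.

\emph{Step 2: the Hadamard obstruction.} Let $\eps_k\to0$ and $v_k|_\Gamma=0$, with $F_{\eps_k}(v_k,\Omega)/(\eps_k|\log\eps_k|)\to\lambda<\infty$. We have to show that $\I(\Omega,\Gamma)\le C\lambda$.

By the coarea formula, for $j=1,2$ there is $t_j\in(\frac12,1)$ such that $\{|e(v_k)-e^{(j)}|<t_j\}$ has perimeter at most $2|D^2v_k|(\Omega)$ in $\Omega$. Let $\chi_k:=e^{(j)}$ on these two disjoint sets and $\chi_k:=e^{(3)}$ elsewhere. Then
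\[
|e(v_k)-\chi_k|\le C\dist(e(v_k),\tilde\K_3),\qquad|D\chi_k|(\Omega)\le C|D^2v_k|(\Omega).
\]
Along a subsequence, $(|D^2v_k|+|D\chi_k|)/|\log\eps_k|\wks\mu$ on $\overline\Omega$, with $\mu(\overline\Omega)\le C\lambda$. Since $d(\nu)\ge c\dist(\nu,\Nn_+\cup\Nn_-)$, Proposition~\ref{prop:bdry} with $L=0$ gives
\begin{equation}\label{eq:had}
\min\{g_+,g_-\}\,\Hh^1\llcorner\Gamma\le C\mu .
\end{equation}

\emph{Step 3: the chirality obstruction.} We extend $v_k$ to $U:=B\setminus\overline\Omega$ in two ways. For each sign, let $v_k^\pm:=\sum_Pv_P$ in $U$, where the sum runs over the $\pm$-polygons given by Proposition~\ref{prop:cover}. Let $\chi_k^\pm:=e(v_k^\pm)$ on these polygons and $\chi_k^\pm:=e^{(1)}$ on the rest of $U$. In $\Omega$ we keep $v_k$ and $\chi_k$.

Then $v_k^\pm\in W^{1,2}(V)$ on the open set $V:=B\setminus(\p\Omega\setminus\Gamma)$. The additional elastic energy is $O(\eps_k)$, and the jump of $\chi_k^\pm$ across $\Gamma$ has bounded mass. By Proposition~\ref{prop:cover}, every weak limit of $|D\chi_k^\pm|/|\log\eps_k|$ in $V$ is at most $\mu+Cg_\pm\Hh^1\llcorner\Gamma$.

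We apply Proposition~\ref{prop:grain} to both extensions along a common subsequence. In $\Omega$ the two limits are the same function $\phi$. In $U$ they are the constants $\phi_\pm$, by Lemma~\ref{lem:star}. Restricting the estimate to $\Omega$ and to $\Gamma$ gives
\begin{equation}\label{eq:chi}
|D\phi|(\Omega)\le C\mu(\Omega),\qquad|\phi-\phi_\pm|\,\Hh^1\llcorner\Gamma\le C\big(\mu+g_\pm\Hh^1\llcorner\Gamma\big).
\end{equation}

Let $f:=\min\{1,|\phi-\phi_-|/|\phi_+-\phi_-|\}$. Then $|Df|\le C|D\phi|$. Since $g_\pm\le1$, for both signs we have
\[
fg_++(1-f)g_-\le g_\pm+C|\phi-\phi_\pm|\quad\text{on }\Gamma .
\]
We use the sign $+$ where $g_+\le g_-$, and the sign $-$ elsewhere. Then \eqref{eq:had} and \eqref{eq:chi} yield $\I(\Omega,\Gamma)\le C\mu(\overline\Omega)\le C\lambda$. \qed

\subsection{From stress-free states to tilings}

The following converse of Lemma~\ref{lem:star} is needed for Theorem~\ref{thm:main}(b).

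\begin{prop}\label{prop:tile}
Let $v\in W_0^{1,2}(\Omega;\R^2)$ satisfy $\nabla v\in BV(\Omega)$ and $e(v)\in\tilde\K_3$ a.e. Then, for one of the two signs, $\Omega$ has a tiling by $\pm$-triangles with finite total perimeter.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:exact}, $\omega\in\omega_0+\sqrt3\,\Z$ a.e.\ for some $\omega_0$. This set contains at most one of the numbers $\pm1$. After a reflection we may assume that it does not contain $-1$.

\emph{Step 1: reduction to a covering.} It suffices to find countably many lattice triangles $T_i\in\bigcup_j\mathcal T_j$, and sets $H_i$ which are $+$-half-planes or $\R^2$, such that
\begin{equation}\label{eq:goal}
\Omega=\bigcup_i(T_i\cap H_i),\qquad\sum_i\Per(T_i)<\infty .
\end{equation}
Indeed, order the $T_i$ by nonincreasing size. Two lattice triangles are nested or have disjoint interiors. So $(T_i\cap H_i)\setminus\bigcup_{k<i}(T_k\cap H_k)$ is, up to a null set, empty or a convex $+$-polygon in $T_i$. Lemma~\ref{lem:star} then provides the tiling.

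Compact subsets of $\Omega$ are covered by finitely many lattice triangles in $\Omega$. It is therefore enough to cover a boundary layer in a rotated chart in which $\Omega=\{t>0\}$, where $t(x):=x_2-h(x_1)$. Below, $c$ and $C$ depend only on $\mathrm{Lip}(h)$.

We extend $v$ by zero. It is continuous, by Korn's inequality in $L^p$, and divergence free. Hence $v=J\nabla\psi$, where $\psi=0$ on $\{t\le0\}$. For unit vectors $\xi$ we have
\begin{equation}\label{eq:wave}
|\p_\xi\p_{J\xi}\psi|=|\xi\cdot e(v)\xi|\le1_\Omega .
\end{equation}
Integrating $\p_\xi(v\cdot\xi)$ along two directions transversal to the graph gives $|\nabla\psi|\le Ct$ and $|\psi|\le Ct^2$ for $t>0$.

\emph{Step 2: good intervals.} Let $\Lambda$ be large, depending on $\mathrm{Lip}(h)$ and $\omega_0$. We consider all dyadic subintervals $I$ of finitely many initial intervals. The latter are so short that all sets below lie in the chart. With $r:=|I|$, and $\Lambda I$ the concentric interval of length $\Lambda r$, set
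\[
W_I:=\{x_1\in I,\ r\le t<2r\},\qquad\hat W_I:=\{x_1\in\Lambda I,\ r/\Lambda<t<\Lambda r\}.
\]
The sets $W_I$ cover a boundary layer, and each of them is covered by $C$ lattice triangles in $\Omega$ of side at most $r$.

Call $I$ \emph{good} if $v$ is affine on $\hat W_I$, and \emph{bad} otherwise. If $I$ is bad, then by Lemma~\ref{lem:exact} there is a disc of radius $c_\Lambda r$, centered in $\hat W_I$, which carries $|D^2v|$-mass at least $c'_\Lambda r$. For small $c_\Lambda$ these discs have bounded overlap. Hence $\sum_{I\text{ bad}}|I|<\infty$.

Let $I$ be good. On $\hat W_I$, the function $\psi$ equals a quadratic polynomial $q$. As $|\nabla q|\le Cr$ on $W_I$, we have $|D^2q|\le C$. Extrapolating from the height $r/\Lambda$, we find
\begin{equation}\label{eq:q}
|\nabla q|\le Cr/\Lambda\quad\text{and}\quad|q|\le Cr^2/\Lambda^2\qquad\text{on }\{x_1\in\Lambda I,\ t=0\}.
\end{equation}
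So $D^2q$ has an eigenvalue of modulus at most $C/\Lambda$. Its eigenvalues are $\omega\pm1$, and $\omega$ lies in a discrete set which does not contain $-1$. For large $\Lambda$ this forces $\omega=1$. By \eqref{eq:shear}, $D^2q=2n\otimes n$ with $n\in\Nn_+$.

The function $y:=\frac12\p_nq$ is the signed distance to a line $\Pi$ with normal $n$. By \eqref{eq:q}, $|y|\le Cr/\Lambda$ on the graph of $h$ over $\Lambda I$. Comparing the two endpoints of $I$ gives $|n_2|\ge c$, and we choose $n_2>0$. Then
\begin{equation}\label{eq:y}
|y-n_2t|\le Cr/\Lambda\quad\text{for }x_1\in\Lambda I,\qquad\text{and in particular}\quad W_I\subset\{y\ge cr\}.
\end{equation}
Let $z(s)$ be the point of $\Pi$ with first coordinate $s$. The function $m(s):=q(z(s))$ is affine. By \eqref{eq:q} and \eqref{eq:y}, $|m|\le Cr^2$ on $\Lambda I$.

\emph{Step 3: the boundary cannot rise far above $\Pi$.} Let $I$ be good and $\mu_I:=\sup_{3I}|m|^{1/2}$. We claim that, with $C_1=C_1(\mathrm{Lip}(h))$,
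\begin{equation}\label{eq:incl}
x_1\in3I\ \text{ and }\ y(x)>C_1\mu_I\quad\Longrightarrow\quad t(x)>0 .
\end{equation}
Let $z:=z(x_1)$. Since $t(x)=t(z)+y(x)/n_2$, it suffices to show that $t(z)\ge-C\mu_I$. So assume that $t(z)<0$.

Let $\xi_\pm:=(n\pm Jn)/\sqrt2$, and let $Q$ be the square with vertex $z$ spanned by $r\xi_+$ and $r\xi_-$. By \eqref{eq:y}, its other three vertices lie in $\hat W_I$, where $q-\psi=0$. We have $\psi(z)=0$ and $\p_{\xi_+}\p_{\xi_-}q=1$. Therefore \eqref{eq:wave} gives
\[
m(x_1)=(q-\psi)(z)=\int_Q\big(1-\p_{\xi_+}\p_{\xi_-}\psi\big)\,dx\ge|Q\setminus\Omega|\ge c\,t(z)^2 .
\]
In the last step we used that $|t(z)|\le r$, so that $Q\setminus\Omega$ contains a quarter of the disc $B_{c|t(z)|}(z)$. This proves \eqref{eq:incl}.

\emph{Step 4: grouping the intervals.} If an interval and one of its children are both good, then they have the same $q$, $y$ and $m$. Consider the connected components of the good intervals in the dyadic tree. The top interval of each component is initial or has a bad parent, so the lengths of the tops are summable.

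Call a good interval $I$ \emph{regular} if $m\equiv0$ or if $m$ has no zero in $6I$. In each component, every generation contains at most seven intervals which are not regular. Hence all intervals which are bad or not regular have finite total length. We cover their sets $W_I$ individually.

Now consider a connected component of the regular intervals, with top $I_0$. Again the lengths of these tops are summable. We cover $\{x_1\in I_0,\ 0<t<2|I_0|\}$ by at most $C$ lattice triangles $T$ of side at most $|I_0|$ which lie over $3I_0$. With $H:=\{y>C_1\mu_{I_0}\}$, we have $T\cap H\subset\Omega$ by \eqref{eq:incl}.

Since $I_0$ is regular, $\mu_{I_0}^2\le3\inf_{3I_0}|m|$. Hence $|I|\ge c\mu_{I_0}$ for every $I$ in the component. On the other hand, \eqref{eq:y} shows that $W_I\subset H$ as soon as $|I|>C\mu_{I_0}$. So the intervals of the component with $W_I\not\subset H$ belong to a bounded number of generations. Their total length is at most $C|I_0|$, and we cover their sets $W_I$ individually. This proves \eqref{eq:goal}.
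\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The energy $\Fm(\Omega)$ is nondecreasing in $\eps$ and bounded by $F_\eps(0,\Omega)=2|\Omega|$. So it suffices to consider small $\eps$.

\emph{Proof of (a).} By Theorem~\ref{thm:prefactor}, we only need to show that $\I(\Omega,\p\Omega)=0$ exactly if $\Omega$ is homochiral. If $\Omega$ is homochiral, take $f\equiv1$ or $f\equiv0$. Conversely, let $\I(\Omega,\p\Omega)=0$. By Poincar\'e's inequality, a minimizing sequence converges in $BV(\Omega)$, along a subsequence, to a constant $\theta\in[0,1]$. The traces converge as well, so $\int_{\p\Omega}(\theta g_++(1-\theta)g_-)\,d\Hh^1=0$. Hence $g_+=0$ a.e.\ or $g_-=0$ a.e.

\emph{Proof of (b).} The lower bound of order $\eps$ is as in \cite{GRTZ}. Since $\nabla v$ has mean zero, Poincar\'e's inequality gives
\[
\sqrt2|\Omega|\le\|\nabla v\|_{L^1}+\|\dist(e(v),\tilde\K_3)\|_{L^1}\le C_\Omega\big(F_\eps(v,\Omega)/\eps+F_\eps(v,\Omega)^{1/2}\big).
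\]
If a tiling exists, the sum of the stars in its triangles has energy $O(\eps)$.

Now suppose that $F_{\eps_k}(v_k,\Omega)=O(\eps_k)$ for some $\eps_k\to0$ and $v_k\in W_0^{1,2}$. By Korn's inequality and compactness in $BV$, a subsequence converges to some $v\in W_0^{1,2}$ with $\nabla v\in BV(\Omega)$ and $e(v)\in\tilde\K_3$ a.e. Proposition~\ref{prop:tile} then gives a tiling.

\emph{Proof of (c).} If $\Omega$ is homochiral, then $\nu$ is constant on each $C^1$ arc, so $\Omega$ is a $+$-polygon or a $-$-polygon. Parallel cuts through its vertices divide it into finitely many convex polygons of the same sign. So Lemma~\ref{lem:star} and (b) apply. In all other cases (a) applies.

\emph{Proof of (d).} Let $\Omega_0$ be a convex quadrilateral above the base $[0,1]\times\{0\}$, with two sides of slope $\tan\frac{5\pi}{12}$ and a top side of slope $\tan\frac\pi{12}$. These three sides have normals in $\Nn_+$, whereas $d(e_2)>0$. For $j\ge0$ let $I_j:=[2^{-j-1},2^{-j}]$, and fix an open square $Q_j\subset\Omega_0$ standing on a subinterval of $I_j$.

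On $I_j$, let $h$ be a sawtooth function with slopes $\tan\frac\pi{12}$ and $-1$, which vanishes at the endpoints and satisfies $0\le h\le s_j$. Here $s_j>0$ is small, at most half the side of $Q_j$, and will be fixed below. Let $h:=0$ outside $(0,1)$ and $\Omega:=\Omega_0\cap\{x_2>h(x_1)\}$. Near either end of the base, the oriented tangents of $\p\Omega$ lie in a sector of opening $2\pi/3$. So $\Omega$ is a Lipschitz domain, and $\nu\in\Nn_+$ a.e.

Let $v\in W_0^{1,2}(\Omega;\R^2)$ with $F_\eps(v,\Omega)\le1$, and extend it by zero. Then $\|\nabla v\|_{L^2}\le\sqrt2\|e(v)\|_{L^2}\le C$. We estimate the trace of $\nabla v$ on the sawtooth by integrating along vertical lines, and obtain
\[
F_\eps(v,Q_j)\le C_j\big(F_\eps(v,\Omega)+\eps+s_j\big),
\]
with $C_j$ independent of $h$. On the other hand, $v$ vanishes on the bottom side of $Q_j$. So Theorem~\ref{thm:lower} gives $F_\eps(v,Q_j)\ge c_j\eps|\log\eps|$ for all $\eps$ below a threshold depending only on $Q_j$.

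Choose $\eps_j\downarrow0$ below these thresholds such that $(c_j/C_j)|\log\eps|-2\ge\sigma(\eps)|\log\eps|$ for all $\eps\le\eps_j$. Then choose $s_j\le\eps_{j+1}$. For $\eps\in[\eps_{j+1},\eps_j]$ we obtain $F_\eps(v,\Omega)\ge\sigma(\eps)\,\eps|\log\eps|$. If $F_\eps(v,\Omega)>1$, this bound is trivial for small $\eps$. \qed

\begin{thebibliography}{CDPRZZ}

\bibitem[AFP]{AFP} L.~Ambrosio, N.~Fusco, D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem[CDPRZZ]{CDPRZZ} P.~Cesana, F.~Della Porta, A.~R\"uland, C.~Zillinger, B.~Zwicknagl, Exact constructions in the (non-linear) planar theory of elasticity: from elastic crystals to nematic elastomers, \emph{Arch. Ration. Mech. Anal.} 237 (2020); arXiv:1904.08820.

\bibitem[CPL]{CPL} P.~Cesana, M.~Porta, T.~Lookman, Asymptotic analysis of hierarchical martensitic microstructure, \emph{J. Mech. Phys. Solids} 72 (2014); arXiv:1501.06985.

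\bibitem[CKN]{CKN} J.~Cheeger, B.~Kleiner, A.~Naor, Compression bounds for Lipschitz maps from the Heisenberg group to $L_1$, \emph{Acta Math.} 207 (2011).

\bibitem[CKZ]{CKZ} S.~Conti, M.~Klar, B.~Zwicknagl, Piecewise affine stress-free martensitic inclusions in planar nonlinear elasticity, \emph{Proc. R. Soc. A} 473 (2017), 20170235.

\bibitem[CM]{CM} S.~Conti, O.~Misiats, Scaling laws for linear-elastic two-variant martensitic phase transitions in general domains, arXiv:2611.04329.

\bibitem[DM]{DM} G.~Dolzmann, S.~M\"uller, Microstructures with finite surface energy: the two-well problem, \emph{Arch. Ration. Mech. Anal.} 132 (1995).

\bibitem[G]{G} J.~Ginster, On the formation of microstructure for singularly perturbed problems with 2, 3 or 4 preferred gradients, cvgmt preprint 6022 (2023).

\bibitem[GRTZ]{GRTZ} J.~Ginster, A.~R\"uland, A.~Tribuzio, B.~Zwicknagl, On the effect of geometry on scaling laws for a class of martensitic phase transformations, \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire}; arXiv:2405.05927. Theorem numbers refer to the arXiv version.

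\bibitem[GZ1]{GZ1} J.~Ginster, B.~Zwicknagl, Energy scaling law for a singularly perturbed four-gradient problem in helimagnetism, \emph{J. Nonlinear Sci.} 33 (2023).

\bibitem[GZ2]{GZ2} J.~Ginster, B.~Zwicknagl, Energy scaling laws for microstructures: from helimagnets to martensites, \emph{Calc. Var. Partial Differential Equations} 63 (2024).

\bibitem[KK]{KK} Y.~Kitano, K.~Kifune, HREM study of disclinations in MgCd ordered alloy, \emph{Ultramicroscopy} 39 (1991).

\bibitem[OSY]{OSY} O.~A.~Oleinik, A.~S.~Shamaev, G.~A.~Yosifian, \emph{Mathematical Problems in Elasticity and Homogenization}, North-Holland, 1992.

\bibitem[RZZ]{RZZ} A.~R\"uland, C.~Zillinger, B.~Zwicknagl, Higher Sobolev regularity of convex integration solutions in elasticity, arXiv:1610.02529.

\end{thebibliography}

\end{document}
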